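# Dirty bosons on the Cayley tree at strong disorder: logarithmic versus algebraic condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of hard-core bosons in a random potential on Cayley trees, and on any graph of bounded coordination. Quantum Monte Carlo simulations have found a Bose glass on the tree whose largest occupation number $\lambda_1$ still grows as a power of the number of sites $N$. They left open whether this algebraic growth stops at a finite disorder strength. We prove that it does. Above an explicit threshold, each site is coherent only with a cluster whose volume has an exponential tail, and the one-body density matrix decays exponentially away from that cluster. On the tree, $\lambda_1$ then lies between $(\ln N)^{0.97}$ and a constant times $\ln N$. This phase is gapless, and its leading orbital occupies a vanishing fraction of the tree. The proof is a multiscale construction that tolerates exponential volume growth.

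## I. INTRODUCTION

A random potential can destroy the condensate of interacting bosons and leave a gapless insulator, the Bose glass [1,2]. Its fate in high dimension is a long-standing question. Fisher *et al.* found no localized phase with infinite-range hopping [2]. The cavity mean-field approximation does predict one on trees, which combine infinite dimension with short-range hopping [3,4].

Dupont, Laflorencie and Lemarié simulated hard-core bosons on Cayley trees with branching number $K=2$ and up to $N=3070$ sites [5]. They located the loss of Bose-Einstein condensation (BEC) at a disorder strength $\mu_\mathrm{c}\approx5.5$. Beyond it, the largest eigenvalue of the one-body density matrix (1BDM) kept growing as $\lambda_1\sim N^{1-\zeta_\mathrm{cond}}$, with $\zeta_\mathrm{cond}\approx0.9$ at $\mu=8$. They attributed this growth to a coherent subtree of $N^\alpha$ sites. They asked whether $\zeta_\mathrm{cond}=1$ is reached at finite disorder, and considered it perhaps more likely that this happens only at infinite disorder.

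In this paper we show that $\zeta_\mathrm{cond}=1$ at all sufficiently large finite disorder, for every $K\ge2$, and that a logarithm replaces the power law. In particular, interacting bosons do localize in infinite dimension. Our threshold is very large, and the results say nothing about the disorder range simulated in Ref. [5].

Earlier rigorous work does not cover this setting. On a chain, the model maps to free fermions and its ground state is localized [6]. Ground-state localization is also known for the random transverse-field Ising model on $\mathbb Z^d$ [7], by a multiscale analysis that relies on polynomial volume growth. The fractional moment method handles one particle on a tree [8]. It requires an a priori bound obtained by averaging over a single potential, and no such bound is available for a site coupled to a possibly condensed environment.

Our starting point is the Simon–Lieb inequality [9], recently established for the quantum XY model by Heeney, Lis, Ryan and Ueltschi [10]. We combine it with a hierarchy of resonant blocks in the spirit of Fröhlich and Spencer [11], using collars and contracted distances as in Imbrie's work [12]. The difficulty on a tree is that a collar contains exponentially many sites, and therefore many other resonances. We overcome it by charging each resonance to one randomly chosen site, and by bounding the effect of all scales through a single additive weight.

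Sec. II introduces the model and two basic estimates, and Sec. III states the results. Sec. IV proves localization. Sec. V constructs the rare droplets that make $\lambda_1$ diverge and compares with the simulations. Sec. VI concludes. The two basic estimates are proved in the appendices.

## II. MODEL AND METHODS

### A. Hard-core bosons on graphs of bounded coordination

Let $V$ be a connected graph with $N\ge2$ sites, graph distance $d$, and at most $Z\ge2$ neighbors per site. The site-centered Cayley tree with $G$ generations has $Z=K+1$. For $\Lambda\subset V$ we set

$$
H_\Lambda=-\sum_{\langle x,y\rangle\subset\Lambda}\bigl(b_x^\dagger b_y+b_y^\dagger b_x\bigr)+\sum_{x\in\Lambda}\mu_x n_x .\tag{2.1}
$$

The $b_x$ are hard-core boson operators, $n_x=b_x^\dagger b_x$, and the $\mu_x$ are independent and uniform in $[-\mu,\mu]$. As in Ref. [5], we take the grand-canonical ground state. An overline denotes the disorder average.

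For connected $S$, the Perron–Frobenius theorem gives a unique positive ground state in each particle-number sector. The *charge gap* $\Delta_S$ is the difference between the two lowest sector ground energies. It is almost surely positive by Lemma 2 below, so every $H_\Lambda$ has a unique ground state.

### B. The one-body density matrix

The 1BDM of $H_V$ is $\mathsf C_{ij}=\langle b_i^\dagger b_j\rangle$. It is positive semidefinite, with entries in $[0,1]$. Its largest eigenvalue is $\lambda_1$, and its normalized leading orbital has real components $a_i$. The condensed and coherent densities are

$$
\rho_\mathrm{cond}=\frac{\lambda_1}{N},\qquad \rho_\mathrm{coh}=\frac1{N^2}\sum_{i,j}\mathsf C_{ij}.
$$

### C. Susceptibility and charge gap

In the ground state of $H_\Lambda$, of energy $E_\Lambda$, define the symmetric matrix

$$
\chi^\Lambda_{xy}=\bigl\langle b_x(H_\Lambda-E_\Lambda)^{-1}b_y^\dagger\bigr\rangle+\bigl\langle b_y^\dagger(H_\Lambda-E_\Lambda)^{-1}b_x\bigr\rangle .
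$$

We set $\chi^\Lambda_{xy}=0$ if either site is outside $\Lambda$. The Cauchy–Schwarz inequality and $b^\dagger b+bb^\dagger=1$ give $\chi^S_{xy}\le1/\Delta_S$. For a single site, $\chi^{\{x\}}_{xx}=1/|\mu_x|$.

**Lemma 1 (Simon–Lieb inequality).** *The entries of $\chi^\Lambda$ are nonnegative. For $x\in S\subset\Lambda$ and $y\in\Lambda$,*

$$
\chi^\Lambda_{xy}\le\chi^S_{xy}+\sum_{a\in S}\ \sum_{a'\in\Lambda\setminus S,\ a'\sim a}\chi^S_{xa}\,\chi^\Lambda_{a'y}.\tag{2.2}
$$

*For $j\in S$ and $i\in V\setminus S$,*

$$
\mathsf C_{ij}\le\sum_{a\in S}\ \sum_{a'\in V\setminus S,\ a'\sim a}\chi^S_{ja}.\tag{2.3}
$$

This is a ground-state variant of Theorem 2.4 of Ref. [10]. Appendix A proves the form needed here.

**Lemma 2 (Wegner-type estimate [13]).** *If the potentials in a connected set $S$ are independent and uniform on intervals of a common length $\eta$, then*

$$
\mathbb P(\Delta_S\le\epsilon)\le2|S|^2\epsilon/\eta .
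$$

The proof is in Appendix B.

## III. LOCALIZATION AT FINITE DISORDER

From now on we assume

$$
\mu\ge\mu_*=(2Z)^{700}.
$$

No constant has been optimized.

### A. Coherent clusters

**Theorem 1.** *For every site $i$ there is a random connected set $Q_i\ni i$ such that, almost surely,*

$$
\mathsf C_{ij}\le\mu^{-d(j,Q_i)/5}\quad\text{for all } j,\tag{3.1}
$$

*and*

$$
\mathbb P(|Q_i|>t)\le\mu^{-t/300},\qquad t=1,2,\dots\tag{3.2}
$$

The set $Q_i$ depends on the potentials and on auxiliary random variables. Since Eq. (3.2) controls its volume, and not only its diameter, the theorem remains effective when balls grow exponentially.

### B. Condensed and coherent densities

**Corollary.** *On every such graph,*

$$
\overline{\mathsf C_{ij}}\le2\mu^{-d(i,j)/600},\qquad
\frac1{2N}\le\overline{\rho_\mathrm{coh}}\le\frac4N,\qquad
\overline{\rho_\mathrm{cond}}\le\frac1N\Bigl(\frac{600\ln N}{\ln\mu}+6\Bigr).\tag{3.3}
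$$

*Proof.* If $|Q_i|\le\lceil d(i,j)/2\rceil$, then $d(j,Q_i)\ge d(i,j)/2$. Together with Eqs. (3.1) and (3.2), this gives the first bound.

At most $|Q_i|Z^r$ sites lie at distance $r$ from $Q_i$, so

$$
\sum_j\mathsf C_{ij}\le2|Q_i|.\tag{3.4}
$$

The mean of $|Q_i|$ is at most $2$, and particle-hole symmetry gives $\overline{\mathsf C_{ii}}=1/2$. This proves the bounds on $\overline{\rho_\mathrm{coh}}$.

Finally, $\lambda_1$ is at most the largest row sum of $\mathsf C$. Hence

$$
\mathbb P(\lambda_1>2t)\le\min\bigl(1,N\mu^{-t/300}\bigr),\tag{3.5}
$$

and summing over $t$ gives the last bound. ∎

On the tree, the logarithm is nearly optimal.

**Theorem 2.** *Consider the Cayley tree with $K\ge2$, and let $\kappa=21\ln K/\ln\mu$, so that $\kappa\le0.03$. For all large $G$, with probability at least $1-2/N$,*

$$
(\ln N)^{1-\kappa}\le\lambda_1\le\frac{1200\ln N}{\ln\mu}+2 .\tag{3.6}
$$

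The upper bound fails with probability at most $1/N$, by Eq. (3.5). The lower bound is proved in Sec. V.

## IV. REAL-SPACE STRUCTURE OF THE RESONANCES

This section proves Theorem 1. Let $L=\lfloor\mu^{1/7}\rfloor$, so that

$$
L\ge(2Z)^{100},\qquad L^7\le\mu\le L^{15/2}.
$$

At level $k\ge0$ we use a radius, a precision, a probability and a weight:

$$
r_k=2^k,\qquad \eta_k=\mu L^{1-2r_k},\qquad p_k=2L^{-r_k/3},\qquad w_k=3r_k .
$$

### A. A hierarchy of blocks

The *level-$k$ cell* of a site $x$ is the interval $[l\eta_k,(l+1)\eta_k)$, $l\in\mathbb Z$, that contains $\mu_x$. Cells of successive levels are nested, and $[-\mu,\mu)$ is a union of level-0 cells.

We construct increasingly coarse partitions $\mathcal P_k$ of $V$ into connected *blocks*. Each block has a level and is labeled either *resonant* or *resolved*. It keeps its level and label even after being absorbed into a larger block.

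1. The partition $\mathcal P_0$ consists of single sites. A site is resonant if $\mu_x\in[-\eta_0,\eta_0)$, and resolved otherwise.

2. Regard $\mathcal P_k$ as a graph whose vertices are blocks, two blocks being adjacent if an edge joins them. In this graph, take the balls of radius $r_k$ around all resonant blocks. Each connected component of their union becomes a block of level $k+1$. The other blocks are unchanged. This defines $\mathcal P_{k+1}$.

3. A new block $S$ is resolved if $\Delta_S\ge|S|\eta_{k+1}$ for *all* potentials on $S$ having the same level-$(k+1)$ cells as the actual ones. Otherwise it is resonant.

4. Each resonant block, at any level, receives a *mark* of that level. The mark is placed on one of its sites, chosen uniformly and independently.

A resolved block $S$ of level $k+1$ satisfies

$$
\sum_y\chi^S_{xy}\le\frac1{\eta_{k+1}}=\frac{L^{4r_k}}{\mu L}\qquad(x\in S).\tag{4.1}
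$$

**Lemma 3.** *For distinct pairs $(z_1,k_1),\dots,(z_n,k_n)$, the probability that each $z_l$ carries a mark of level $k_l$ is at most $\prod_l p_{k_l}$.*

*Proof.* Level-0 marks are independent, each with probability $1/L\le p_0$.

Condition on all level-$k$ cells and on all marks up to level $k$. This fixes the blocks of level $k+1$ as sets, and leaves the potentials independent and uniform on their cells.

Changing each potential by at most $\eta_{k+1}$ changes $\Delta_S$ by at most $2|S|\eta_{k+1}$. A resonant new block therefore has $\Delta_S\le3|S|\eta_{k+1}$. By Lemma 2, its conditional probability of being resonant is at most

$$
\min\bigl(1,\,6|S|^3L^{-r_{k+1}}\bigr)\le\bigl(6|S|^3L^{-r_{k+1}}\bigr)^{1/3}\le|S|\,p_{k+1}.
$$

A specified site thus receives a mark with conditional probability at most $p_{k+1}$, however large its block is. These events are independent for different blocks and mutually exclusive within one block. Iterating over levels proves the claim. ∎

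Since $N\sum_kp_k<\infty$, there are almost surely finitely many marks. Hence $\mathcal P_k$ contains no resonant block once $k$ is large.

### B. Screening of the resonances

A *resolved family* $\mathcal F$ is a collection of disjoint resolved blocks of arbitrary levels. Write $\Lambda$ for their union, and $\partial\mathcal F$ for the sites of $\Lambda$ having a neighbor in $V$ outside their own block. A *chain* is a sequence of disjoint, successively adjacent blocks. Its length is its number of blocks. Put

$$
\delta=\frac2{\eta_0}=\frac{2L}{\mu},\qquad \theta=Z\delta\le L^{-5}.
$$

The next lemma says that a resolved block, seen from its boundary, acts like a single nonresonant site.

**Lemma 4.** *Every resolved family satisfies*

$$
F(\mathcal F):=\max_{x\in\partial\mathcal F}\sum_{y\in\partial\mathcal F}\chi^\Lambda_{xy}\le\delta.\tag{4.2}
$$

*Let $x\in\partial\mathcal F$ and $Y\subset\partial\mathcal F$. If every chain in $\mathcal F$ from the block of $x$ to a block meeting $Y$ has length at least $n\ge1$, then*

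$$
\sum_{y\in Y}\chi^\Lambda_{xy}\le\delta\,\theta^{n-1}.\tag{4.3}
$$

*Proof.* We first show that Eq. (4.2), for all families of levels at most $k$, implies Eq. (4.3) for those families. The case $n=1$ is immediate. For $n\ge2$, let $B$ be the block of $x$. Apply Eq. (2.2) to the subset $\Lambda\setminus B$, starting from $y\in Y$:

$$
\chi^\Lambda_{xy}\le\sum_{a'\in B}\ \sum_{a\in\Lambda\setminus B,\ a\sim a'}\chi^\Lambda_{xa'}\,\chi^{\Lambda\setminus B}_{ay}.
$$

Summing over $y$ and using induction on $n$ gives at most $\delta\cdot Z\cdot\delta\theta^{n-2}$, as required.

We now prove by induction on $k$ that families of levels at most $k$ satisfy $F\le\delta_k$, where

$$
\delta_0=\tfrac34\delta,\qquad\delta_{k+1}=\delta_k+4\gamma_k,\qquad\gamma_k=\frac{\theta^{r_k}}{\eta_{k+1}}\le\delta L^{-r_k}.
$$

These numbers are all at most $\delta$.

For $k=0$, Eq. (2.2) with $S=\{x\}$ gives $F\le(1+ZF)/\eta_0$. Since $F$ is finite and $\eta_0\ge3Z$, we get $F\le\delta_0$.

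Let $\mathcal F$ have levels at most $k+1$. Split each member of level $k+1$ into its $\mathcal P_k$-blocks, and remove the resonant ones. Call the removed set $U$ and the remaining family $\mathcal F'$. It covers $\Lambda'=\Lambda\setminus U$ and has levels at most $k$.

Take $x\in\partial\mathcal F$. Its $\mathcal P_k$-block is at distance at least $r_k$ from every removed block. Otherwise $x$ and all its neighbors would lie in the member of $\mathcal F$ containing that removed block. It follows that $\partial\mathcal F\subset\partial\mathcal F'$.

Each member of $\mathcal F'$ lies within one $\mathcal P_k$-block. Hence every chain in $\mathcal F'$ from $x$ to a neighbor of $U$ has length at least $r_k$. Equations (2.2) and (4.3) then give

$$
\sum_{y\in\partial\mathcal F}\chi^\Lambda_{xy}\le\delta_k+\theta^{r_k}\max_{u\in U}\sum_{y\in\partial\mathcal F}\chi^\Lambda_{uy}.
$$

For $u\in U$, apply Eq. (2.2) to the member $S\in\mathcal F$ containing $u$. By Eq. (4.1), the last sum is at most $(1+ZF)/\eta_{k+1}$. Therefore

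$$
F\le\delta_k+\gamma_k(1+ZF).
$$

Since $Z\gamma_k\le1/2$ and $Z\delta_k\le1$, this yields $F\le\delta_k+4\gamma_k$. ∎

### C. Skeletons

Lemma 4 gives decay per block. To convert it into decay per site, we bound the cost of crossing a block.

Let $\omega(T)$ be the total weight of the marks in a set $T$, a mark of level $l$ having weight $w_l$. Let $\omega_k(T)$ count only marks of levels below $k$.

**Lemma 5.** *Given $t\ge2$ sites, not necessarily distinct, in a block $S\in\mathcal P_k$, there is a connected set $T\subset S$ containing them with*

$$
|T|\le1+\omega_k(T)+(r_k-1)(t-2).\tag{4.4}
$$

*If $S$ has level $k\ge1$, then $T$ can be chosen to contain a mark of level $k-1$.*

*Proof.* The case $k=0$ is trivial, and the bound persists for blocks unchanged from $\mathcal P_k$ to $\mathcal P_{k+1}$. Let $S$ be a new block of level $k+1$, formed from $n\ge1$ resonant blocks of $\mathcal P_k$.

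Their balls have connected union. The resonant blocks can therefore be joined inside $S$ by $n-1$ chains, each with at most $2r_k$ intermediate blocks. Each given site can be attached using at most $r_k$ further blocks.

Call the $t$ given sites and the $n$ level-$k$ marks *terminals*. We have found a connected family of $\mathcal P_k$-blocks containing all terminals. Choose within it a minimal tree $\mathcal T$ of blocks that still contains them. Then

$$
|\mathcal T|\le n+2r_k(n-1)+tr_k=n(2r_k+1)+(t-2)r_k.
$$

For each link of $\mathcal T$, choose an edge of $V$ realizing it and make both endpoints terminals too. Let $t_B$ count the terminals in block $B$, with multiplicity. Minimality gives $t_B\ge2$. Since $\mathcal T$ has $|\mathcal T|-1$ links,

$$
\sum_{B\in\mathcal T}(t_B-2)=t+n-2.
$$

Apply the induction hypothesis in every $B\in\mathcal T$. The union $T$ of the resulting sets is connected, and

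$$
\begin{aligned}
|T|&\le|\mathcal T|+\omega_k(T)+(r_k-1)(t+n-2)\\
&\le\omega_k(T)+3r_kn+(r_{k+1}-1)(t-2).
\end{aligned}
$$

The set $T$ contains the $n$ marks of level $k$, so $\omega_k(T)+3r_kn\le\omega_{k+1}(T)$. ∎

No factor is lost in passing from one level to the next. This is what allows the argument to survive exponential volume growth.

### D. The cluster of a site

Fix $i$. Let $Q=Q_i$ maximize $2\omega(Q)-|Q|$ among connected sets containing $i$, with ties broken in a fixed order. This is a greedy lattice animal [14]. Maximality gives

$$
2\omega(T)\le|T|\quad\text{whenever } T\cap Q=\emptyset \text{ and } Q\cup T\text{ is connected}.\tag{4.5}
$$

#### 1. Volume of the cluster

For a deterministic set $T$, write $L^{\omega(T)/10}$ as a product over sites and levels. Expanding the product and applying Lemma 3 gives

$$
\mathbb E\,L^{\omega(T)/10}\le\prod_k\bigl(1+p_kL^{w_k/10}\bigr)^{|T|}\le\exp\Bigl(2|T|\sum_kL^{-r_k/30}\Bigr)\le2^{|T|}.
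$$

Comparison with $\{i\}$ shows that $\omega(Q)\ge(|Q|-1)/2$. At most $Z^{2(t-1)}$ connected sets of size $t$ contain $i$, since each is covered by a walk of $2(t-1)$ steps from $i$. For $t\ge2$, Markov's inequality therefore gives

$$
\mathbb P(|Q|=t)\le Z^{2(t-1)}\,2^t\,L^{-(t-1)/20}\le L^{-3(t-1)/100}.
$$

Hence $\mathbb P(|Q|>t)\le2L^{-3t/100}\le L^{-t/40}\le\mu^{-t/300}$, which is Eq. (3.2).

#### 2. Blocks outside the cluster

A *chain from $Q$* is a chain of blocks avoiding $Q$ whose first block is adjacent to $Q$.

**Lemma 6.** *Let a chain from $Q$ have length $n$ and last block $B$.*

- *(a) Every $x\in B$ satisfies $d(x,Q)\le2n$.*
- *(b) If $B$ has level $k+1$, then $n\ge3r_k$.*
- *(c) If $B$ is resonant of level $k$, then $n\ge6r_k$.*

*Proof.* Apply Lemma 5 with $t=2$ in each block, at its own level, to join its entry and exit sites. In the last block, take $x$ as the exit. The union $T$ connects $x$ to $Q$ and satisfies $|T|\le n+\omega(T)$.

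Equation (4.5) gives $\omega(T)\le n$ and $|T|\le2n$, proving (a). In case (b), $T$ contains a level-$k$ mark, so $n\ge w_k$.

In case (c), choose $x$ to be the mark of $B$. Its weight does not enter Eq. (4.4), so $|T|\le n+\omega(T)-w_k$. Equation (4.5) then gives $w_k\le\omega(T)\le n-w_k$. ∎

**Lemma 7.** *The set $V\setminus Q$ is the union of a resolved family.*

*Proof.* Among the blocks of level at most $k$ that avoid $Q$, let $\mathcal F_k$ consist of the maximal ones. They partition $V\setminus Q$. Let $\ell_k(B)$ be the least length of a chain from $Q$ to $B$ in $\mathcal F_k$.

Call a block of $\mathcal P_k$ *inner* if it meets $Q$, and *outer* otherwise. Every member of $\mathcal F_k$ is either an outer block or contained in an inner block. We claim that members of the second kind are resolved and have $\ell_k\le r_k-1$. For $k=0$ there are none.

Assume the claim at level $k$. If an outer block $B$ has $\mathcal P_k$-distance $s$ from the nearest inner block, then

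$$
\ell_k(B)\le s+r_k-1.\tag{4.6}
$$

If $B$ is resonant, Lemma 6(c) forces $s>5r_k$. Its ball of radius $r_k$ therefore contains no inner block. Nor does it meet or touch the ball around an inner resonant block.

Consequently, a new block meeting $Q$ is formed only from balls around inner resonant blocks. The outer blocks that it absorbs are resolved and have $s\le r_k$. By Eq. (4.6), they satisfy $\ell_k\le r_{k+1}-1$.

Every member of $\mathcal F_{k+1}$ inside an inner block of $\mathcal P_{k+1}$ is either one of these absorbed blocks or was already covered by the claim at level $k$. Merging blocks cannot increase chain distances, so the claim holds at level $k+1$.

For large $k$ the outer blocks are resolved as well, and $\mathcal F_k$ is the required family. ∎

#### 3. Off-diagonal correlations

Let $\mathcal F$ be this family, $\Lambda=V\setminus Q$, and $Y\subset\partial\mathcal F$ the set of sites of $\Lambda$ adjacent to $Q$. Take $j\in\Lambda$, in the block $S\in\mathcal F$. Let $n$ be the least length of a chain from $Q$ to $S$ in $\mathcal F$. Equation (2.3) gives

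$$
\mathsf C_{ij}\le Z\sum_{y\in Y}\chi^\Lambda_{jy}.
$$

If $S$ has level 0, Eq. (4.3) bounds this by $\theta^n$.

If $S$ has level $k+1$, then $n\ge3r_k$ by Lemma 6(b), so $S\cap Y=\emptyset$. Use Eq. (2.2) to leave $S$, followed by Eqs. (4.1) and (4.3):

$$
\mathsf C_{ij}\le Z\cdot\frac{L^{4r_k}}{\mu L}\cdot Z\delta\theta^{n-2}\le L^{4r_k}\theta^n\le L^{4n/3-5n}.
$$

In both cases $\mathsf C_{ij}\le L^{-11n/3}$. By Lemma 6(a), $n\ge d(j,Q)/2$. Since $L\ge\mu^{2/15}$, we obtain Eq. (3.1) for $j\notin Q$. For $j\in Q$ it is trivial. This completes the proof of Theorem 1. ∎

## V. RARE CONDENSED DROPLETS

To prove the lower bound in Theorem 2, we design a potential that condenses bosons among many wells near the boundary. We then show that it occurs somewhere in the tree. Condensation follows by comparing the interaction energy with a one-particle gap, a mechanism familiar from the Gross–Pitaevskii regime [15].

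### A. The droplet

A *branch* consists of a noncentral site and all its descendants. If it extends $h$ generations below its top, it has height $h$ and at most $2K^h$ sites. For an integer $m\ge1$, set

$$
R=\frac\mu2,\qquad M=K^m,\qquad s=\Bigl\lceil\frac{4m\ln K}{\ln R}\Bigr\rceil,\qquad\varepsilon=R^{-s}.
$$

Take a branch $\Omega$ of height $m+5s$. Choose a site $u$ lying $2s$ generations below its top, and a site $o$ lying $2s$ generations below $u$. Let $v$ be the parent of $u$, and $W$ the branch of $u$. Our choice of $s$ ensures

$$
\varepsilon^2M^3|W|\le1.\tag{5.1}
$$

There are $M$ sites $m$ generations below $o$. Their branches $W_1,\dots,W_M$ have height $s$. Choose one boundary site $j_l$ in each $W_l$, and define a positive function on $W$ by

$$
\varphi_x=\begin{cases}
R^{-d(x,j_l)},&x\in W_l,\\
\varepsilon K^{m-d(x,o)},&x\text{ in the branch of }o,\ d(x,o)<m,\\
\varepsilon M R^{-d(x,o)},&x\text{ outside the branch of }o.
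\end{cases}
$$

The target potential is $\mu_x^\circ=R$ on $\Omega\setminus W$, and

$$
\mu_x^\circ=\sum_{y\in W,\ y\sim x}\frac{\varphi_y}{\varphi_x}-\frac{\varepsilon^2}2\,\mathbf 1\bigl[x\in\{j_1,\dots,j_M\}\bigr]\qquad(x\in W).
$$

All its values lie in $[-1,R+K+1]$. Outside the branch of $o$ they are at least $R$.

With this potential, $H_W$ becomes

$$
H^\circ=\mathcal D-\frac{\varepsilon^2}{2}\sum_ln_{j_l},\qquad
\mathcal D=\sum_{\langle x,y\rangle\subset W}\varphi_x\varphi_y\Bigl(\frac{b_x}{\varphi_x}-\frac{b_y}{\varphi_y}\Bigr)^{\!\dagger}\Bigl(\frac{b_x}{\varphi_x}-\frac{b_y}{\varphi_y}\Bigr).
$$

### B. Condensation in the droplet

*Lower bound on the energy.* For any state $\psi$, put $f_x=b_x\psi/\varphi_x$. For an edge $e=\langle x,y\rangle$, let $g_e=\varphi_x\varphi_y$, and let $N_e$ count the paths from $o$ to the $j_l$ that use $e$. Along each such path,

$$
\sum_e\frac{N_e}{g_e}=\varepsilon^{-2}\Bigl(\sum_{t=1}^mK^{-t}+\sum_{t=1}^sR^{1-2t}\Bigr)\le2\varepsilon^{-2}.
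$$

Apply Cauchy–Schwarz along each path, with weights $g_e/N_e$, and sum over paths:

$$
\sum_l\|f_{j_l}-f_o\|^2\le2\varepsilon^{-2}\langle\psi,\mathcal D\psi\rangle.
$$

The left side can only decrease if $f_o$ is replaced by the mean of the $f_{j_l}$. Since $\varphi_{j_l}=1$, the collective mode $c=M^{-1/2}\sum_lb_{j_l}$ satisfies

$$
\mathcal D\ge\frac{\varepsilon^2}2\Bigl(\sum_ln_{j_l}-c^\dagger c\Bigr),\qquad\text{hence}\qquad H^\circ\ge-\frac{\varepsilon^2}2c^\dagger c.\tag{5.2}
$$

*Upper bound on the energy.* Divide $W$ into parts: the sets $W_l$, and the remaining single sites. Let $\Phi$ be the product over parts $A$ of

$$
\Bigl(1+z\sum_{x\in A}\varphi_xb_x^\dagger\Bigr)|0\rangle,\qquad z^2=\frac1{32K}.
$$

For $x\in A$ we have $b_x\Phi/\varphi_x=zP_A\Phi$, where $P_A$ projects on $A$ being empty. Edges within one part therefore contribute nothing to $\mathcal D$.

An edge $e$ between parts $A$ and $A'$ contributes at most $g_ez^2(\pi_A+\pi_{A'})$ to the normalized expectation. Here $\pi_A\le z^2\sum_{x\in A}\varphi_x^2$ is the occupation probability of $A$.

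We have $\sum_{x\in W_l}\varphi_x^2\le2$, and $\varphi_x\le\varepsilon M\le1$ on the single sites. The $M$ edges entering the $W_l$ thus contribute at most $3K\varepsilon^2z^4$ each. By Eq. (5.1), all other edges together contribute at most

$$
2z^4(\varepsilon M)^4|W|\le2z^4M\varepsilon^2.
$$

Each $j_l$ has occupation at least $z^2/2$. The ground energy of $H^\circ$ therefore obeys

$$
E^\circ\le M\varepsilon^2\Bigl(4Kz^4-\frac{z^2}4\Bigr)=-\frac{M\varepsilon^2}{256K}.\tag{5.3}
$$

*Coupling to the rest of the tree.* Suppose that

$$
|\mu_x-\mu_x^\circ|\le\varepsilon^2/|W|\quad\text{for all }x\in\Omega,\tag{5.4}
$$

with arbitrary potentials elsewhere. In the ground state of $H_V$,

$$
0\le\langle b_x^\dagger[H_V,b_x]\rangle=-\mu_x\langle n_x\rangle+\sum_{y\sim x}\mathsf C_{xy}.
$$

Since $\mathsf C_{xy}\le\sqrt{\langle n_x\rangle\langle n_y\rangle}$, it follows that $\sqrt{\langle n_x\rangle}\le(Z/\mu_x)\max_{y\sim x}\sqrt{\langle n_y\rangle}$ whenever $\mu_x>0$.

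Every site within distance $2s-1$ of $u$ or $v$ has $\mu_x\ge R-1\ge Z\sqrt R$. Iterating $2s$ times gives $\langle n_u\rangle,\langle n_v\rangle\le\varepsilon^2$, and hence $\mathsf C_{uv}\le\varepsilon^2$.

The edge $\langle u,v\rangle$ is the only one leaving $W$. Comparison with the product of the ground states of $W$ and $V\setminus W$ gives $\langle H_W\rangle\le E_W+2\mathsf C_{uv}$. Moreover, Eq. (5.4) gives $\|H_W-H^\circ\|\le\varepsilon^2$. Thus $\langle H^\circ\rangle\le E^\circ+4\varepsilon^2$. Combining this with Eqs. (5.2) and (5.3),

$$
\lambda_1\ge\langle c^\dagger c\rangle\ge\frac M{128K}-8.\tag{5.5}
$$

### C. Abundance of droplets

Put $\kappa'=20\ln K/\ln R$, which is smaller than $\kappa$. Then $|\Omega|\le2K^5M^{1+\kappa'}$. The event (5.4) has probability

$$
\Bigl(\frac{\varepsilon^2}{\mu|W|}\Bigr)^{|\Omega|}\ge\exp\bigl(-C\,m\,M^{1+\kappa'}\bigr),
$$

where $C$ depends only on $K$ and $\mu$.

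Choose the largest $m$ with $K^m\le(\ln N)^{1-\kappa'}$. The probability is then $N^{-o(1)}$. The tree contains $N^{1-o(1)}$ disjoint branches of the required height, and their potentials are independent. At least one satisfies Eq. (5.4), except with probability $\exp(-N^{1-o(1)})$.

Since $M\ge(\ln N)^{1-\kappa'}/K$, Eq. (5.5) gives $\lambda_1\ge(\ln N)^{1-\kappa}$ for large $G$. This proves Theorem 2. ∎

### D. Consequences and comparison with simulations

The following statements concern the Cayley tree with $\mu\ge\mu_*$. They hold with probability tending to one as $G\to\infty$.

*Coherent subsets.* If $\mathsf C_{ij}\ge c_0>0$ for all pairs in a set $\mathcal E$, then $\lambda_1\ge c_0|\mathcal E|$. Thus $|\mathcal E|=O(\ln N)$. This excludes a coherent subtree of $N^\alpha$ sites for every $\alpha>0$.

*Leading orbital.* Let $X=\{i:|Q_i|>t\}$. By Eq. (3.4), the restriction of $\mathsf C$ to $V\setminus X$ has norm at most $2t$. Since $\mathsf C\ge\lambda_1|a\rangle\langle a|$,

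$$
\sum_{i\notin X}a_i^2\le2t/\lambda_1 .
$$

For $t=\lceil(\ln N)^{1-2\kappa}\rceil$, the right side tends to zero. Equation (3.2) and Markov's inequality give $|X|\le N\mu^{-t/600}$. The leading orbital is therefore non-ergodic: it concentrates on a vanishing fraction of the sites.

*Gaplessness.* For $A=\sum_ia_ib_i$, the standard double-commutator argument [16] gives

$$
\Delta_V\lambda_1\le\bigl\langle[A^\dagger,[H_V,A]]\bigr\rangle\le8Z+4\mu .
$$

Here each edge contributes at most $8(a_x^2+a_y^2)$ and each site at most $4\mu a_x^2$. Hence $\Delta_V\to0$, as expected of a Bose glass and unlike a Mott insulator.

Table I compares these results with those of Ref. [5].

| | Coherent density | Largest occupation $\lambda_1$ | Coherent subset |
|---|---|---|---|
| Simulations at $\mu=8$ [5] | $\sim1/N$ | $\sim N^{0.1}$ | not measured directly |
| Phenomenology [5] | $\sim1/N$ | $\sim N^{\alpha/2}$ | $\sim N^\alpha$ |
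| Proved here, $\mu\ge\mu_*$ | between $1/(2N)$ and $4/N$ on average | between $(\ln N)^{1-\kappa}$ and $O(\ln N)$ | $O(\ln N)$ |

**Table I.** The disordered regime of hard-core bosons on the Cayley tree.

## VI. DISCUSSIONS AND CONCLUSION

### A. Summary of the results

At large but finite disorder, hard-core bosons have exponentially decaying averaged off-diagonal correlations on every graph of bounded coordination. This includes Cayley trees, random regular graphs and bounded-degree small-world networks. The coherent density is of order $1/N$, and the condensed density is $O(\ln N/N)$.

On the Cayley tree, rare droplets make $\lambda_1$ diverge almost as fast as $\ln N$. Thus $\zeta_\mathrm{coh}=\zeta_\mathrm{cond}=1$, and the algebraic Bose glass of Ref. [5] does not extend to infinite disorder.

### B. Open questions

Two scenarios remain for the regime just above $\mu_\mathrm{c}$. If the power law seen there is asymptotic, our result forces a second transition at finite disorder. Otherwise it is a finite-size effect. A pure logarithm has the effective exponent $1/\ln N\approx0.12$ at $N=3070$, close to the measured $0.10(1)$. This agreement is only suggestive, since the simulations lie far below $\mu_*$.

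We have not proved condensation at weak disorder, nor determined the fractal dimensions of the leading orbital. The latter would require control of near-degeneracies between distant droplets. It also remains to remove the exponent $\kappa$ from Eq. (3.6), and to lower the threshold from a high power of $K$ to the scale $K\ln K$ suggested by the cavity approximation [3].

## APPENDIX A: PROOF OF THE SIMON–LIEB INEQUALITY

We use the dimer switching argument of Ref. [10], written in terms of permanents.

Fix an inverse temperature $\beta$ and an integer $J\ge3$, and set $\tau=\beta/J$. Define a matrix $\mathsf A$ on $\Lambda\times\mathbb Z_J$ whose nonzero entries are

$$
\mathsf A_{(x,t),(x,t)}=1,\qquad\mathsf A_{(x,t),(x,t+1)}=e^{-\tau\mu_x},\qquad\mathsf A_{(x,t),(y,t+1)}=\tau\quad(y\sim x).
$$

A permutation contributing to $\operatorname{per}\mathsf A$ consists of nonintersecting world lines, with fixed points at the empty space-time sites. Summing over the occupied sets in each time slice gives

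$$
\operatorname{per}\mathsf A=\operatorname{tr}\bigl[1-\tau H_\Lambda+O(\tau^2)\bigr]^J .
$$

Let $\mathsf A(p|p')$ denote $\mathsf A$ with row $p$ and column $p'$ removed, and put

$$
g(p,p')=\operatorname{per}\mathsf A(p|p')/\operatorname{per}\mathsf A\ge0 .
$$

Removing a row ends a world line, and removing a column starts one. As $J\to\infty$, $g$ therefore approximates, uniformly, the time-ordered thermal correlator $\mathcal G_\Lambda(x,s;y,s')$ of $b_x(s)$ and $b_y^\dagger(s')$. This correlator is nonnegative, and it is at most $1$ by Hölder's inequality for traces.

Call the hopping entries between $S$ and $\Lambda\setminus S$ *cut edges*. Set them to zero to obtain $\mathsf A^0$ and $g^0$.

View the terms of a permanent as matchings of rows to columns. Superpose a matching contributing to $\operatorname{per}\mathsf A(p|p')$ with one contributing to $\operatorname{per}\mathsf A^0$. The superposition contains an alternating path from row $p$ to column $p'$, which begins with an edge of the second matching. There are two cases.

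- If the path has no cut edge, exchange the two matchings along it. The new pair contributes to $\operatorname{per}\mathsf A\,\operatorname{per}\mathsf A^0(p|p')$ with the same weight.

- Otherwise, its first cut edge leads from a column $q$ to a row $q'$. Erase that edge and exchange the matchings along the preceding segment. The new pair contributes to $\operatorname{per}\mathsf A(q'|p')\operatorname{per}\mathsf A^0(p|q)$, and the original weight is $\tau$ times the new one.

Both operations are injective, the second at fixed $q,q'$. Indeed, the exchanged segment is recovered as the path starting at row $p$ in the new superposition. Dividing by $\operatorname{per}\mathsf A\,\operatorname{per}\mathsf A^0$ gives

$$
g(p,p')\le g^0(p,p')+\tau\sum_{(q',q)\ \mathrm{cut}}g^0(p,q)\,g(q',p').
$$

The matrix $\mathsf A^0$ is block diagonal. For $p$ in $S\times\mathbb Z_J$, the function $g^0(p,q)$ vanishes unless $q$ is also there, in which case it is the corresponding function for $S$. Letting $J\to\infty$,

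$$
\mathcal G_\Lambda(x,0;y,s')\le\mathcal G_S(x,0;y,s')+\sum_{a\in S}\ \sum_{a'\in\Lambda\setminus S,\ a'\sim a}\int_0^\beta\! ds\;\mathcal G_S(x,0;a,s)\,\mathcal G_\Lambda(a',s;y,s'),\tag{A1}
$$

where the first term is zero if $y\notin S$.

For a unique ground state, the spectral representation gives $\int_0^\beta\mathcal G_\Lambda(x,0;y,s)\,ds\to\chi^\Lambda_{xy}$ as $\beta\to\infty$. In particular $\chi^\Lambda_{xy}\ge0$. Integrating Eq. (A1) over $s'$ and taking this limit proves Eq. (2.2).

For Eq. (2.3), take $\Lambda=V$, $x=j$, $y=i$ and $s'=0$. Bound $\mathcal G_V$ by $1$ on the right side and let $\beta\to\infty$. ∎

## APPENDIX B: PROOF OF THE GAP ESTIMATE

Add a common shift $t$ to all potentials in $S$. The sector ground energies become $E_n+nt$, for $n=0,\dots,|S|$. Their minimum is concave and piecewise linear, with at most $|S|$ kinks.

Distinct sectors have slopes differing by at least one. If the charge gap is at most $\epsilon$ at some $t$, there is therefore a kink within distance $\epsilon$ of $t$. On each line in the direction $(1,\dots,1)$, such values of $t$ have total measure at most $2|S|\epsilon$.

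Parametrize the cube of potentials as $y+t(1,\dots,1)$, with $t\ge0$ and $y$ on one of its $|S|$ lower faces. The Jacobian is one, and each face has area $\eta^{|S|-1}$. The set where $\Delta_S\le\epsilon$ thus has volume at most $2|S|^2\epsilon\,\eta^{|S|-1}$. Dividing by $\eta^{|S|}$ proves Lemma 2. ∎
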